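# Sharp phase boundaries for Turing patterns on strained non-fluctuating lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper analyzes the Finsler geometry model of Turing patterns (TPs) on fixed lattices, in which Kato et al. observed numerically that strain orients the pattern. The feedback of the pattern on the internal degree of freedom $\vec\tau$ is retained throughout. On large square lattices and cubic plates, every deformation $R\neq1$ is shown to turn infinitesimal noise into exactly straight stripes, for every anisotropy parameter $\chi_0$, provided the lattice resolves the instability. On the square lattice, two sharp boundaries in the $(R,\chi_0)$ plane are established. One separates the uniform state from strain-induced TPs. The other is the line $R=1$. In an open region of chemical parameters, the steady states of least free energy are determined exactly, and both their direction and the stress jump across this line, with no isotropic phase in between.

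## I. Introduction

Stripes on animal skin are commonly described by reaction–diffusion (RD) equations for an activator $u$ and an inhibitor $v$ [1,2]. When direction-dependent diffusion coefficients are prescribed, linear analysis predicts the stripe direction and the instability threshold [3,4]. Finsler geometry (FG) modeling instead generates these coefficients from a thermally fluctuating internal degree of freedom (IDOF) $\vec\tau$ [5,6].

Kato et al. [7] carried this construction over to lattices with fixed vertices. Their simulations, at $\chi_0=1$ and deformation ratios of about $0.8\le R\le1.2$, show that the TP direction follows the deformation. They asked for the phase diagram in the $(R,\chi_0)$ plane, and whether isotropic and anisotropic TPs are separated by a sharp boundary.

Existing exact results do not answer this question. Guo and Hwang [8] proved that the fastest linear modes govern early nonlinear growth when the coefficients are fixed. Lamellar ground states have been studied for Coulomb-frustrated Ising models [9]. They have been proved for power-law interactions [10] and, recently, for sharp-interface Ohta–Kawasaki and Yukawa energies [11]. In the FG model, however, the coefficients are averages in an interacting Gibbs measure, which itself depends on the pattern.

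The aim of this study is to treat this coupled problem rigorously. The main observation is that the pattern acts on the IDOF as a local change of the squared bond lengths. A chessboard estimate and a rearrangement then give a lower bound on the free energy, which stripes of period four attain.

Sections II and III define the model and prove that strain aligns the IDOF. Section IV states the results on stripe formation and phase boundaries, and Sec. V discusses their scope. The remaining proofs are in the appendices.

## II. Non-fluctuating square and cubic lattices

We use the $n_x\times n_y$ square lattice and the $n_x\times n_y\times n_z$ cubic plate of Ref. [7]. Both are periodic in $x$ and $y$, with $n_x,n_y\ge3$. The plate has free faces and a fixed thickness $n_z$. The number of vertices is $N$. For lattice spacing $a$, the bond lengths are

$$(\ell_x,\ell_y)=(aR,\,a/R),\qquad (\ell_x,\ell_y,\ell_z)=(aR,\,a/\sqrt R,\,a/\sqrt R),$$

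respectively. Each vertex carries $u_i$, $v_i$ and a unit vector $\vec\tau_i$ on the circle or sphere.

## III. Finsler geometry modeling of Turing patterns

### A. FitzHugh–Nagumo equation

The RD equations are

$$\dot u_i=D_u\sum_{j\sim i}D^u_{ij}(u_j-u_i)+u_i-u_i^3-v_i,\qquad \dot v_i=D_v\sum_{j\sim i}D^v_{ij}(v_j-v_i)+\gamma(u_i-\alpha v_i).\tag{1}$$

We assume $0<\alpha\le1$ and $\gamma\alpha>1$, so that no spatially uniform mode grows. We write $d=D_u$ and $b=D_v/\gamma$.

For $\chi_0>0$, the cosine- and sine-type Finsler lengths along axis $\mu$ are

$$\chi^c_\mu=|\tau_\mu|+\chi_0,\qquad \chi^s_\mu=\sqrt{1-\tau_\mu^2}+\chi_0 .$$

For either type, put $g_\mu=\chi_\mu/\prod_{\mu'\ne\mu}\chi_{\mu'}$. A bond $ij$ along $\mu$ has the coefficient $w_{ij}[g_\mu(\vec\tau_i)+g_\mu(\vec\tau_j)]$. The normalizations $w_{ij}>0$ are independent of $n_x,n_y$, and they agree for the $x$ and $y$ bonds of a layer.

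The coefficient $D^u_{ij}$ is of cosine type and $D^v_{ij}$ is of sine type. The tension $\Gamma^G_{ij}$ is of sine type in model 1 and of cosine type in model 2.

### B. Hamiltonian and free energy

The Hamiltonian of Ref. [7] is

$$H=H_1+\lambda H_\tau+\sum_{ij}\left[dD^u_{ij}(u_i-u_j)^2-bD^v_{ij}(v_i-v_j)^2\right]+\sum_iU_i,\tag{2}$$

where $\lambda\ge0$ and

$$H_1=\sum_{ij}\Gamma^G_{ij}\ell_{ij}^2,\qquad H_\tau=\tfrac32\sum_{ij}\left[1-(\vec\tau_i\cdot\vec\tau_j)^2\right],\qquad U_i=\tfrac12u_i^4-u_i^2+2u_iv_i-\alpha v_i^2 .$$

The temperature is one. With normalized uniform measure on the IDOF, define

$$F(u,v)=-\ln\int e^{-H}\prod_id\vec\tau_i,\qquad E(u)=\max_vF(u,v).$$

The maximizer is unique, since $F_{vv}=\langle H_{vv}\rangle-\mathrm{Cov}(\partial_vH,\partial_vH)\le-2\alpha$.

### C. Hybrid dynamics at small time step

The hybrid technique alternates a Metropolis sweep of $\vec\tau$ with an Euler step $\Delta t$ of Eq. (1). We take uniform proposals. As $\Delta t\to0$, the variables $\psi=(u,v)$ converge in probability, uniformly on bounded time intervals, to the solution of

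$$\dot u=-\tfrac12\partial_uF,\qquad \dot v=\tfrac\gamma2\partial_vF\tag{3}$$

(Appendix A). This is Eq. (1) with its coefficients averaged in the Gibbs measure of the full Hamiltonian (2), so it includes the feedback.

The steady states of Eq. (3) are the critical points of $E$. Since $E(u)\ge F(u,0)\to\infty$ for large $u$, minimizers exist. We call them *ground states*. They are the steady states of least free energy, with the IDOF still at temperature one.

### D. Mechanism for anisotropic Turing patterns

Call the parameters *$x$-aligned* if $R>1$ in model 1 or $R<1$ in model 2. The other cases with $R\ne1$ follow by exchanging $x$ and $y$. Let $\langle\cdot\rangle_0$ denote the average at $u=v=0$.

**Theorem 1.** *In the $x$-aligned case, at every vertex of either lattice,*

$$\langle\tau_x^2-\tau_y^2\rangle_0,\quad\langle g^c_x-g^c_y\rangle_0,\quad\langle g^s_y-g^s_x\rangle_0\ \ge\ c\,|\ell_x^2-\ell_y^2|.$$

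*The constant $c>0$ is independent of $n_x,n_y$ and locally uniform in the other parameters.*

*Proof.* We embed Ising spins in the vectors, as in Ref. [12]. Expand $\vec\tau_i$ in the basis $\vec e_\pm=(\vec e_x\pm\vec e_y)/\sqrt2$, together with $\vec e_z$ on the plate. Condition on the moduli of all components, and let $\varepsilon_i^k$ be their signs. The interaction

$$(\vec\tau_i\cdot\vec\tau_j)^2=\sum_{k,l}|\tau_i^k\tau_i^l\tau_j^k\tau_j^l|\,\varepsilon_i^k\varepsilon_i^l\varepsilon_j^k\varepsilon_j^l$$

is ferromagnetic.

Flipping $\varepsilon^+$ or $\varepsilon^-$ exchanges $|\tau_x|$ and $|\tau_y|$. Hence $g_x+g_y$, $|g_x-g_y|$ and $g_z$ depend only on the moduli. Each of the three observables $O$ in the theorem equals $\varepsilon^+\varepsilon^-|O|$. It follows that

$$-H_1=\text{const}+\sum_ih_i\varepsilon_i^+\varepsilon_i^-,\qquad h_i=w\,|\ell_x^2-\ell_y^2|\,|g_x(\vec\tau_i)-g_y(\vec\tau_i)|,$$

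where $w$ is the in-plane normalization at $i$.

By the Griffiths–Kelly–Sherman inequality [13], the mean of a spin product is nondecreasing in every ferromagnetic coupling. Removing all couplings except $h_i$ gives $\langle O\rangle_0\ge\langle|O|\tanh h_i\rangle_0$. The density of $\vec\tau_i$, given its neighbors, is bounded below independently of the lattice size. This proves the bound. ∎

## IV. Results

### A. Stripe formation on 2D and 3D plates

Let $\delta_u$ and $\delta_v$ be the smallest values of $\langle D^u_{ij}\rangle_0$ and $\langle D^v_{ij}\rangle_0$ over the $y$ bonds. The condition

$$16\,db\,\delta_u\delta_v\ge1\tag{4}$$

ensures that the preferred wavelength is at least two lattice spacings. On the square lattice with $\chi_0\ge1$, it holds whenever $db\ge0.075$, by Eq. (D1).

**Theorem 2.** *Fix any $x$-aligned parameters on either lattice. There is $n_0$, independent of $n_x$, with the following property. Suppose that $n_y\ge n_0$, that Eq. (4) holds, and that the uniform state has largest growth rate $\omega>0$. Let $\psi_\epsilon$ solve Eq. (3) with initial value $\epsilon\psi_0$. Then, for almost every $\psi_0$,*

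$$\psi_\epsilon\left(t+\omega^{-1}\ln(1/\epsilon)\right)$$

*converges as $\epsilon\to0$, uniformly on bounded $t$ intervals, to a nonzero solution that is independent of $x$. On the square lattice this solution is nonconstant in $y$.*

The time interval may extend arbitrarily far into the nonlinear regime. Thus orientation requires no threshold in $|R-1|$, $\chi_0$ or $\lambda$. The proof is in Appendix A.

### B. Feedback as a change of bond lengths

From now on the lattice is square. Write $\vec\tau=(\cos\theta,\sin\theta)$ and

$$\rho=\frac{|\sin\theta|+\chi_0}{|\cos\theta|+\chi_0},\qquad \xi=\frac\rho m,\qquad\eta=\frac1{m\rho},$$

where $m$ is the uniform average of $\rho$, so that $w_{ij}=1/(2m)$. Put $(P,Q)=(\ell_x^2,\ell_y^2)$ in model 1 and $(P,Q)=(\ell_y^2,\ell_x^2)$ in model 2. By symmetry we take $P\ge Q$.

Let $X_i^u=\frac12\sum_{j=i\pm\vec e_x}(u_i-u_j)^2$. Define $Y^u_i$ likewise along $y$, and set $G^u_i=X^u_i+Y^u_i$. The same notation applies to $v$. Collecting Eq. (2) by vertices gives

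$$H=\lambda H_\tau+\sum_i(P_i\xi_i+Q_i\eta_i+U_i),\qquad P_i=P+dY^u_i-bX^v_i,\quad Q_i=Q+dX^u_i-bY^v_i.\tag{5}$$

The free energy per vertex without a pattern is

$$\phi(p,q)=-\frac1N\ln\int e^{-\lambda H_\tau-\sum_i(p\xi_i+q\eta_i)}\prod_id\vec\tau_i .$$

It is smooth, symmetric and strictly concave on $\mathbf R^2$. Its gradient is the pair of mean values $(\bar\xi,\bar\eta)$.

**Lemma 1.** *For every $\lambda\ge0$ and all $u,v$,*

$$F(u,v)\ge\sum_i\left[U_i+\phi(P_i,Q_i)\right]\ge\sum_i\left[U_i+\phi(P+dG_i^u,\ Q-bG_i^v)\right].\tag{6}$$

*If $P>Q$, the second inequality is strict unless $u$ and $v$ are independent of $x$.*

The strength of the feedback is measured by a susceptibility $\Lambda(\zeta)$. It is the least constant such that

$$\phi(\zeta+\delta)\ge\phi(\zeta)+\nabla\phi(\zeta)\cdot\delta-\tfrac12\Lambda(\zeta)|\delta|^2\qquad\text{for all }\delta\in\mathbf R^2.\tag{7}$$

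Appendix B proves Lemma 1 and the bounds

$$\Lambda\le\frac{2N}{\chi_0^2}\quad(\lambda\ge0),\qquad \Lambda\le\frac2{\chi_0^2(1-3\lambda)}\quad(\lambda<\tfrac13).\tag{8}$$

### C. Boundary between uniform and patterned states

With $(\bar\xi,\bar\eta)=\nabla\phi(P,Q)$, define

$$\kappa=\frac{\bar\eta}{\bar\xi}\ge1,\qquad r_0=\frac1{1+\sqrt{1-\alpha}},\qquad \kappa_c=\frac{d}{br_0^2}.$$

Here $\kappa$ is the ratio of the mean activator diffusivities along $x$ and $y$. It depends only on mechanical parameters, while $\kappa_c$ depends only on chemical ones.

**Theorem 3.** *Suppose $\kappa_c\ge1$.*

*(i) If $\kappa\le\kappa_c$, no mode grows. If $\kappa>\kappa_c$ and $4d\bar\xi\ge1-r_0$, there is an unstable interval of wave vectors $(0,k_y)$.*

*(ii) Suppose $64d^2\Lambda(P,Q)<1$. If $\kappa\le\kappa_c$, then $u=0$ is the only ground state. If $\kappa>\kappa_c$, every $u\neq0$ with $E(u)\le E(0)$ satisfies*

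$$\frac{\sum_iX^u_i}{\sum_iY^u_i}<\frac{\kappa-\kappa_c}{\kappa\kappa_c-1}.$$

*(iii) As $\lambda,n_x,n_y\to\infty$ in any order, $\kappa\to\min\{P/Q,\ (1+1/\chi_0)^2\}$.*

By (ii), the linear threshold is also the threshold for ground states, and these are fully oriented at onset, uniformly in $N$. For example, both extra hypotheses hold when $\alpha=1$, $\lambda<1/3$ and $d<\chi_0\sqrt{1-3\lambda}/12$.

By (iii), the region $\kappa>\kappa_c$ has a closed form at strong IDOF coupling:

$$|\ln R|>\tfrac14\ln\kappa_c,\qquad \chi_0<\frac1{\sqrt{\kappa_c}-1}.$$

The proof of Theorem 3 is in Appendix C.

### D. Exact ground states and the first-order line

We next consider parameters for which a pattern exists even without strain. For $\zeta\in\mathbf R^2$ and $(\bar\xi,\bar\eta)=\nabla\phi(\zeta)$, put

$$r=\frac1{\alpha+2b\bar\eta},\qquad A^2=1-r-2d\bar\xi,\qquad B=rA.$$

Stripes with these amplitudes shift the squared bond lengths to

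$$\zeta=(P+2dA^2,\ Q-2bB^2).\tag{9}$$

The right side is bounded and continuous in $\zeta$, so Brouwer's theorem gives a solution $\zeta_*$.

**Theorem 4.** *There is an absolute constant $c_0\in(0,1)$ with the following property. Let $n_x=n_y$ be a multiple of four, and suppose that*

$$\chi_0\ge1,\qquad \tfrac15\le db\le\tfrac14,\qquad d\,[1+\Lambda(\zeta_*)]\le c_0.\tag{10}$$

*(i) For $P>Q$, the ground states are exactly the four translates of $(u,v)=(A\sigma,B\sigma)$, where $\sigma$ is independent of $x$ and repeats $+,+,-,-$ along $y$.*

*(ii) For $P=Q$, the ground states are these four and their rotations by $90^\circ$.*

*(iii) All these states are linearly asymptotically stable under Eq. (3).*

*Given the first two conditions in Eq. (10), the third holds in each of the following cases:*

- *(a) for all $R$ and $N$, if $\lambda<1/3$ and $d\le c_0(1-3\lambda)/3$;*
- *(b) for all $R$ and $\lambda$, if $d\le c_0/(3N)$;*
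- *(c) for any $\lambda$ and $N$, if $d\le c_0^2/4$ and $(P,Q)$ avoids an exceptional set of area at most $C\sqrt d$ in each unit square, with $C$ absolute.*

The proof is in Appendix D. In cases (a) and (b), the theorem determines the phase diagram for all $R>0$ and $\chi_0\ge1$. The orientation parameter

$$q_{\rm TP}=\frac{\sum_i(Y^u_i-X^u_i)}{\sum_iG^u_i}$$

equals $\operatorname{sgn}(R-1)$ in model 1 and $-\operatorname{sgn}(R-1)$ in model 2 when $R\ne1$. At $R=1$ it takes the values $\pm1$. No ground state is isotropic.

The stress conjugate to the deformation is $\mathcal T=N^{-1}\,\partial(\min E)/\partial\ln R$. It needs no limit of vanishing vertex fluctuations, and it differs from the tensile stress that Ref. [7] obtains from scale invariance.

**Corollary.** *In case (a), $\mathcal T$ jumps at $R=1$ by at least $cd$, with $c>0$ independent of $N$.*

*Proof.* Since $\min E$ is invariant under $R\to1/R$, it suffices to take model 1 and $R>1$. The minimizer is unique up to translation, so the envelope theorem gives $\mathcal T=2(P\bar\xi-Q\bar\eta)$, evaluated at $\zeta_*$. As $R\downarrow1$, the minimizers converge to the $x$-independent ones of part (ii). Therefore

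$$\mathcal T(1^+)=-\mathcal T(1^-)=-2a^2(\bar\eta-\bar\xi).$$

The two components of $\zeta_*$ differ by at least $2dA^2\ge d$. The proof of Theorem 1 applies with these components in place of the squared bond lengths, and gives $\bar\eta-\bar\xi\ge cd$. ∎

## V. Concluding remarks

The orientation observed in Ref. [7] is an exact property of the model, and it persists down to arbitrarily weak strain. In the region of Theorem 4, the $(R,\chi_0)$ plane does contain a sharp boundary. It is the first-order line $R=1$ between two perpendicular stripe phases. When the unstrained lattice has no instability, the relevant boundary is $\kappa=\kappa_c$.

These results have limits. The triangular lattice is not treated, nor is the final relaxation with frozen $\vec\tau$ used in Ref. [7]. Theorem 2 takes $\Delta t\to0$ and then $\epsilon\to0$ on a fixed large lattice. Theorem 4 concerns small $D_u$ and period four, and $c_0$ has not been optimized. Isotropic labyrinths reached from finite noise are not excluded, but under Eq. (10) their free energy is strictly higher than that of the stripes.

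## Appendix A: Averaged dynamics and stripe formation

### 1. Small time step

This is the standard averaging argument [14]. Solutions of Eq. (3) exist for all positive times, because $\frac{d}{dt}(\gamma\|u\|^2+\|v\|^2)\le2\gamma\|u\|^2$. Stop the algorithm when it leaves a ball containing the limiting trajectory in its interior.

In that ball, the sweep kernel is bounded below by a multiple of the uniform measure. It is also Lipschitz in $\psi$ in total variation. A block of $k$ steps can therefore be coupled to the uniformly ergodic chain with frozen $\psi$, with failure probability $O(k^2\Delta t)$.

The block average of the right side of Eq. (1) thus differs in mean from its Gibbs average by $O(k^{-1/2}+k^2\Delta t)$. Sum over blocks, apply Gronwall's inequality, and let $\Delta t\to0$ and then $k\to\infty$.

### 2. Fastest modes

The averaged coefficients depend smoothly on squared gradients. Hence Eq. (3) reads $\dot\psi=\mathcal A\psi+\mathcal N(\psi)$, with $\mathcal N=O(|\psi|^3)$ and $D\mathcal N=O(|\psi|^2)$.

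Put $s_\mu=2-2\cos k_\mu$. After Fourier transformation in $x$ and $y$, an eigenvalue $\omega'$ satisfies

$$\omega'u=(1-\mathsf L_u)u-v,\qquad \omega'v=\gamma(u-\mathsf L_vv),$$

$$\mathsf L_u=d(s_x\mathsf D^u_x+s_y\mathsf D^u_y+\mathsf Z^u),\qquad \mathsf L_v=\alpha+b(s_x\mathsf D^v_x+s_y\mathsf D^v_y+\mathsf Z^v).$$

These matrices act on the layer index. The $\mathsf D$ are diagonal matrices of mean coefficients. The $\mathsf Z\ge0$ describe vertical diffusion and vanish on the square lattice. Theorem 1 gives $\mathsf D^u_x-\mathsf D^u_y\ge c$ and $\mathsf D^v_y-\mathsf D^v_x\ge c$, uniformly in the size.

The eigenvalue equations imply

$$\omega'|u|^2+\overline{\omega'}\,|v|^2/\gamma=\langle u,(1-\mathsf L_u)u\rangle-\langle v,\mathsf L_vv\rangle\le|u|^2-\alpha|v|^2 .$$

If $\operatorname{Re}\omega'>0$, then $|u|^2>\alpha|v|^2\ge|v|^2/\gamma$, and the imaginary part shows that $\omega'$ is real. Moreover, $\mathcal A$ is symmetric for the form $|u|^2-|v|^2/\gamma$. An eigenvector in a nontrivial Jordan block would be null for this form, so $\omega'$ is semisimple.

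Positive eigenvalues are the values at which

$$\mathsf M(\omega';s_x,s_y)=\omega'-1+\mathsf L_u+\mathsf G,\qquad \mathsf G=(\mathsf L_v+\omega'/\gamma)^{-1},$$

is singular. Since $\mathsf M>0$ for $\omega'\ge1$, the largest eigenvalue $\omega$ is below one. Also $\mathsf M(\omega;s)\ge0$ for every allowed mode, since otherwise there would be a larger eigenvalue.

Two comparisons are needed. First, Theorem 1 and monotonicity of the matrix inverse give

$$\mathsf M(\omega;s_x,s_y)\ge\mathsf M(\omega;0,s_x+s_y)+dc\,s_x.\tag{A1}$$

Second, at $(0,s)$ we have $bs\,\mathsf G\mathsf D^v_y\mathsf G\le\mathsf G\le(bs\delta_v)^{-1}$. By Eq. (4),

$$\partial_s\mathsf M(\omega;0,s)\ge d\delta_u-(bs^2\delta_v)^{-1}\ge0\qquad(s\ge4).\tag{A2}$$

Suppose that, along a sequence with $n_y\to\infty$, some fastest mode has $s_x>0$. Pass to a subsequence on which the coefficients, $\omega$, the mode and its unit null vector $u$ converge. In the limit, $\mathsf M(\omega;0,s)\ge0$ on $[0,4]$, and hence for all $s\ge0$ by Eq. (A2). By Eq. (A1), the limiting mode has the form $(0,s_*)$.

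Let $\mu=\langle u,\mathsf Mu\rangle$, with $u$ held fixed when $s$ varies. Along the sequence, $\mu(s_x,s_y)=0\le\mu(0,s_y)$, so $\partial_{s_x}\mu\le0$ at the limit. Also $\partial_{s_y}\mu\ge0$ there, because $\mu(0,\cdot)\ge0$ vanishes at $s_*$. But

$$\partial_{s_x}\mu-\partial_{s_y}\mu=d\langle u,(\mathsf D^u_x-\mathsf D^u_y)u\rangle+b\langle\mathsf Gu,(\mathsf D^v_y-\mathsf D^v_x)\mathsf Gu\rangle>0,$$

a contradiction. Thus, for large $n_y$, all fastest modes lie in the space $\mathcal S$ of $x$-independent configurations.

### 3. Nonlinear evolution

The matrices $e^{(\mathcal A-\omega)t}$ are bounded for $t\ge0$ and converge to a projection $\Pi$ with range in $\mathcal S$. Put $T_\epsilon=\omega^{-1}\ln(1/\epsilon)$ and $\varphi_\epsilon(t)=e^{-\omega t}\psi_\epsilon(t+T_\epsilon)$. Then

$$\varphi_\epsilon(t)=e^{(\mathcal A-\omega)(t+T_\epsilon)}\psi_0+\int_{-T_\epsilon}^te^{(\mathcal A-\omega)(t-t')}e^{-\omega t'}\mathcal N\big(e^{\omega t'}\varphi_\epsilon(t')\big)\,dt'.$$

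For bounded $\varphi_\epsilon$ and $t'\le0$, the integrand and its Lipschitz constant are $O(e^{2\omega t'})$. On $t\le t_0$, with $t_0$ sufficiently negative, the equation is therefore a contraction on a ball independent of $\epsilon$.

The same holds for the limiting equation, which has first term $\Pi\psi_0$ and lower limit $-\infty$. Gronwall's inequality and dominated convergence show that $\varphi_\epsilon$ tends to its solution $\varphi$.

Translation invariance makes $\mathcal S$ invariant, so the Picard iterates for $\varphi$ stay in $\mathcal S$. Also $\varphi(-\infty)=\Pi\psi_0\ne0$ for almost every $\psi_0$. Continuous dependence extends the convergence beyond $t_0$.

On the square lattice, uniform configurations form an invariant subspace containing no growing mode. The limit is therefore never uniform. ∎

## Appendix B: Bounds on the free energy

The first inequality in Eq. (6) is a chessboard estimate [15], which we prove for arbitrary real fields $(P_i,Q_i)$. The kernel $\exp[\frac32\lambda(\vec\tau\cdot\vec\tau')^2]$ is positive semidefinite by the Schur product theorem. So is the transfer operator $\mathsf T$ between adjacent columns.

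Let $\mathsf W_x>0$ be multiplication by the Boltzmann weight internal to column $x$. Hölder's inequality for traces gives

$$\operatorname{Tr}\prod_x\mathsf T^{1/2}\mathsf W_x\mathsf T^{1/2}\le\prod_x\left[\operatorname{Tr}(\mathsf T^{1/2}\mathsf W_x\mathsf T^{1/2})^{n_x}\right]^{1/n_x}.$$

Each trace on the right is a partition function with one column of fields repeated. Applying the same step to rows bounds the original partition function by $\prod_ie^{-\phi(P_i,Q_i)}$.

For the second inequality, the pairs $(P_i,Q_i)$ and $(P+dG^u_i,Q-bG^v_i)$ have the same sum. Their differences are $S-S'$ and $S+S'$, where

$$S=P-Q+dY^u_i+bY^v_i\ge0,\qquad S'=dX^u_i+bX^v_i\ge0 .$$

At fixed sum, $\phi$ is even and strictly concave in the difference. It therefore decreases strictly with the modulus of the difference. Finally, $|S-S'|\le S+S'$, strictly if $S,S'>0$. This proves Lemma 1.

For Eq. (8), the second derivative of $-\phi$ along $\delta$ is $N^{-1}\operatorname{Var}\sum_if(\vec\tau_i)$, where $f=\delta_1\xi+\delta_2\eta$. Since $m\ge1$, both $\xi$ and $\eta$ have oscillation at most $2/\chi_0$. Thus $(\operatorname{osc}f)^2\le8|\delta|^2/\chi_0^2$. The trivial variance bound $N^2(\operatorname{osc}f)^2/4$ gives the first estimate.

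Changing one neighbor changes a single-site energy by a function of oscillation at most $3\lambda$. The conditional law then changes by at most $3\lambda/4$ in total variation. Dobrushin's matrix $\mathsf C$ therefore has row sums at most $3\lambda$. When these are below one, Föllmer's estimate [16] states that

$$|\operatorname{Cov}(f(\vec\tau_i),f(\vec\tau_j))|\le\tfrac14(\operatorname{osc}f)^2\sum_{n\ge0}(\mathsf C^n)_{ij}.$$

Summing over $j$ gives the second estimate. ∎

## Appendix C: Threshold of strain-induced patterns

Note that $1-2r_0+\alpha r_0^2=0$ and $br_0^2=d/\kappa_c$.

**(i)** Each Fourier block has negative trace and determinant $\gamma\mathsf L_v\mathsf M(0;s)$, where

$$\mathsf M(0;s)=-1+d(\bar\eta s_x+\bar\xi s_y)+\frac1{\alpha+b(\bar\xi s_x+\bar\eta s_y)}.$$

The inequality $1/\mathsf L_v\ge2r_0-r_0^2\mathsf L_v$ gives

$$\mathsf M(0;s)\ge\frac{d\bar\xi}{\kappa_c}\left[(\kappa\kappa_c-1)s_x-(\kappa-\kappa_c)s_y\right].$$

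This is nonnegative for $\kappa\le\kappa_c$.

Now let $\kappa>\kappa_c$. If $\alpha<1$, take $s_x=0$ and $s_y=(1-r_0)/(d\bar\xi)\le4$. Then $\mathsf L_v>\alpha+(1-r_0)/r_0^2=1/r_0$, so $\mathsf M<0$. If $\alpha=1$, then $\mathsf M$ vanishes at $s=0$ and has slope $d\bar\xi-b\bar\eta<0$ in $s_y$.

**(ii)** Insert $v=r_0u$ in the first inequality of Eq. (6). Then $U_i=u_i^4/2$ and

$$(P_i-P,\ Q_i-Q)=d\,(Y^u_i-X^u_i/\kappa_c,\ X^u_i-Y^u_i/\kappa_c).$$

The squared length of this vector is at most $2d^2[(X^u_i)^2+(Y^u_i)^2]$. Convexity gives $\sum_i(X^u_i)^2\le16\sum_iu_i^4$, and likewise for $Y^u$. Using Eq. (7) and $E(0)=N\phi(P,Q)$, we obtain

$$E(u)-E(0)\ge\frac{1-64d^2\Lambda}{2}\sum_iu_i^4+\frac{d\bar\xi}{\kappa_c}\sum_i\left[(\kappa\kappa_c-1)X_i^u-(\kappa-\kappa_c)Y_i^u\right].$$

Both assertions follow.

**(iii)** Put $V=P\xi+Q\eta$. Concavity gives $\langle V\rangle_0\le\phi(P,Q)-\phi(0,0)$. Apply the chessboard estimate with fields $(P,Q)$ on an $l\times l$ block and zero elsewhere. This yields

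$$\langle V\rangle_0\le-l^{-2}\ln\left\langle e^{-\sum_{\rm block}V}\right\rangle_{\rm free},$$

where the last average has Hamiltonian $\lambda H_\tau$.

Concavity in $\lambda$ gives $\lambda\langle H_\tau\rangle_{\rm free}/N\le\phi(0,0)$. Restricting all angles to an arc of length $\lambda^{-1/2}$ shows that $\phi(0,0)=O(\ln\lambda)$, uniformly in $N$. Hence the block aligns as $\lambda\to\infty$, and its direction is uniform by rotation invariance. Therefore

$$\limsup\langle V\rangle_0\le-l^{-2}\ln\int e^{-l^2V}d\vec\tau,$$

and the right side tends to $\min V$ as $l\to\infty$.

The minimum is attained only at $\rho_*=\max\{\sqrt{Q/P},\ \chi_0/(1+\chi_0)\}$. Thus $\rho\to\rho_*$ in probability, and $\kappa\to\rho_*^{-2}$. ∎

## Appendix D: Exact stripe ground states

Here $c$ and $C$ are positive absolute constants, and $d\le c_0$ is small.

### 1. Range of the coefficients

Let $h=[2\chi_0(1+\chi_0)]^{-1}\le1/4$. We have

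$$\frac{\rho+\rho^{-1}}2=1+\frac{(|\cos\theta|-|\sin\theta|)^2}{2(|\cos\theta|+\chi_0)(|\sin\theta|+\chi_0)}.$$

The left side has uniform average $m$. The numerator is at most one and has average $1-2/\pi$. For $\chi_0\ge1$, the denominator lies between $1/h$ and $3/(2h)$. Hence $1+0.24h\le m\le1.091$. At every $\zeta$, the Cauchy–Schwarz and arithmetic–geometric mean inequalities give

$$0.84\le m^{-2}\le\bar\xi\bar\eta\le\left(\frac{1+h}m\right)^2\le1.40.\tag{D1}$$

Also $\bar\xi,\bar\eta\in[0.4,2]$.

Evaluate these at $\zeta_*$, and put $d_*=d\bar\xi$ and $b_*=b\bar\eta$. Then $r,B\le Cd$, $\ \frac12\le A^2\le1$ and $cd\le b_*B^2\le Cd$. Moreover,

$$k:=\frac{d_*A^2}{b_*B^2}=4db\,\bar\xi\bar\eta\left(1+\frac\alpha{2b_*}\right)^2\in[0.672,\ 1.45].\tag{D2}$$

### 2. Comparison with the stripes

For the stripes in part (i), $Y^u_i=2A^2$, $Y^v_i=2B^2$ and $X^u_i=X^v_i=0$ at every vertex. The fields in Eq. (5) are therefore uniform and equal to $\zeta_*$. The definitions of $A$ and $B$ are then the steady-state equations. The stripe free energy $F_*$ thus equals $E(A\sigma)$, and equality holds throughout Eq. (6).

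Let $L\ge0$ be the graph Laplacian, $K=L-2$ and $W=\sum_i(u_i^2-A^2)^2$. Apply Eq. (7) at $\zeta_*$ to the last expression in Eq. (6). Using $\sum_iG^u_i=\langle u,Lu\rangle$ and completing squares gives, for all $u,v$,

$$F(u,v)-F_*\ge\tfrac12W+d_*\langle u,Ku\rangle-b_*\langle v,Kv\rangle-\frac{\|v-ru\|^2}r-\mathcal R,\tag{D3}$$

$$\mathcal R=\frac{\Lambda(\zeta_*)}2\sum_i\left[d^2(G_i^u-2A^2)^2+b^2(G^v_i-2B^2)^2\right].$$

### 3. Choice of the inhibitor

For arbitrary $u$, now let $\sigma_i$ be the sign of $u_i$, with $\sigma_i=1$ at zero. Write $u=A\sigma+e$. Then $\|e\|^2\le2W$ and $\sum_ie_i^4\le W$.

Let $\nu_i$ count the neighbors of opposite sign, so that $(K\sigma)_i=2(\nu_i-1)\sigma_i$. Call $i$ a *defect* if $\nu_i\ne1$, and let $N_{\rm def}$ be the number of defects. Put

$$N_0=\#\{i:\nu_i=0\},\qquad N_+=\sum_i(\nu_i-1)_+ .$$

We choose $v_i=B\sigma_i(1-\vartheta_i)$, with $\vartheta$ bounded and supported on defects. At $e=0$, the three quadratic terms in Eq. (D3) sum to

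$$b_*B^2\left[2(k-1)(N_+-N_0)+J\right]-\alpha B^2\|\vartheta\|^2,\tag{D4}$$

where

$$J=4\sum_i(\nu_i-1)\vartheta_i-\langle\sigma\vartheta,L\sigma\vartheta\rangle .$$

*Case $N_0\ge N_+$.* Take $\vartheta_i=-1/2$ where $\nu_i=0$, and zero elsewhere. Adjacent vertices of this kind have equal signs, so $\langle\sigma\vartheta,L\sigma\vartheta\rangle\le N_0$ and $J\ge N_0$. By Eq. (D2), the bracket in Eq. (D4) is at least $[1-2(k-1)_+]N_0\ge N_0/10$.

*Case $N_+>N_0$.* Take $\vartheta_i=1/3$ where $\nu_i\ge2$, and zero elsewhere. Share the contribution of each bond to $\langle\sigma\vartheta,L\sigma\vartheta\rangle$ equally among its endpoints in this set. Such a vertex receives at most $2/9$ from a bond with opposite signs, and at most $1/9$ from any other bond. Hence

$$J\ge\sum_{\nu_i\ge2}\left[\tfrac43(\nu_i-1)-\tfrac19(4+\nu_i)\right]\ge\tfrac23N_+ .$$

The bracket is at least $[\frac23-2(1-k)_+]N_+\ge N_+/100$.

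In both cases the bracket is at least $N_{\rm def}/200$. Thus expression (D4) is at least $(cd-Cd^2)N_{\rm def}$.

The terms containing $e$ are

$$2d_*A\langle e,K\sigma\rangle+d_*\langle e,Ke\rangle-2B\langle\sigma\vartheta,e\rangle-r\|e\|^2 .$$

Their modulus is at most $Cd(\sqrt{N_{\rm def}W}+W)\le W/8+Cd^2N_{\rm def}$.

It remains to bound $\mathcal R$. We have $|G^u_i-2A^2\nu_i|\le C\sum_j(|e_j|+e_j^2)$, where $j$ runs over $i$ and its neighbors. Also $bG_i^v\le Cd$ everywhere, and $G^v_i=2B^2$ unless $i$ or a neighbor is a defect. Therefore

$$\mathcal R\le C\Lambda(\zeta_*)d^2(N_{\rm def}+W)\le Cc_0d\,(N_{\rm def}+W).$$

For small enough $c_0$, these estimates give

$$E(u)\ge F(u,v)\ge F_*+\tfrac14W+cd\,N_{\rm def}.\tag{D5}$$

### 4. Equality and stability

By Eq. (D5), a ground state has $u=A\sigma$ with $\nu_i=1$ everywhere. Call a bond with opposite signs *broken*. Every plaquette has an even number of broken bonds, and no two of them meet. Each broken bond thus forces the opposite bond of each adjacent plaquette to be broken, and so extends to a straight wall.

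Perpendicular walls would produce two broken bonds at one vertex. All walls are therefore parallel, and $\nu_i=1$ forces spacing two. If $P>Q$, the strict case of Lemma 1 excludes stripes that depend on $x$. If $P=Q$, both directions have the same free energy by symmetry. This proves (i) and (ii).

Near a ground state $\vartheta=0$, so Eq. (D5) gives $F_{uu}\ge2A^2$. For the linearization of Eq. (3), the mixed terms cancel in

$$\frac d{dt}\left(\gamma\|\delta u\|^2+\|\delta v\|^2\right)=-\gamma\langle\delta u,F_{uu}\delta u\rangle+\gamma\langle\delta v,F_{vv}\delta v\rangle .$$

The right side is negative definite, which proves (iii). This last step is Yanagida's mini-maximizer argument [17].

### 5. Validity of the hypothesis

Cases (a) and (b) follow from Eq. (8). For case (c), we use the method of touching paraboloids [18]. Put $T=d^{-1/2}$ and $\mathcal G=\{\zeta:\Lambda(\zeta)\le T\}$, which is a closed set.

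For any $y\in\mathbf R^2$, a minimizer of $\phi(\zeta)+T|\zeta-y|^2/2$ lies in $\mathcal G$ and satisfies $y=\zeta+\nabla\phi(\zeta)/T$. This map moves points by at most $C/T$. Its Jacobian on $\mathcal G$ lies in $[0,1]$, because $-T\le\nabla^2\phi\le0$ there. By the area formula, $\mathcal G$ misses an area of at most $C/T$ in any unit square.

For $\zeta,\zeta'\in\mathcal G$, the tangent plane at $\zeta$ lies above $\phi$, and the paraboloid of opening $T$ at $\zeta'$ lies below it. Comparing the two, and then using Eq. (7) at $\zeta$, gives

$$\frac{|\nabla\phi(\zeta)-\nabla\phi(\zeta')|^2}{2T}\le\phi(\zeta)+\nabla\phi(\zeta)\cdot(\zeta'-\zeta)-\phi(\zeta')\le\frac T2|\zeta-\zeta'|^2 .$$

Thus $\nabla\phi$ is $T$-Lipschitz on $\mathcal G$.

Equation (9) can be written as $(P,Q)=\Psi(\zeta)=\zeta-d\,\Theta(\nabla\phi(\zeta))$, where $\Theta$ is bounded and Lipschitz with absolute constants. The map $\Psi$ moves points by at most $Cd$. On $\mathcal G$ it satisfies

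$$|\Psi(\zeta)-\Psi(\zeta')|\ge(1-C\sqrt d)\,|\zeta-\zeta'|.$$

Hence $\Psi(\mathcal G)$ misses an area of at most $C\sqrt d$ in any unit square. Each $(P,Q)\in\Psi(\mathcal G)$ has a solution $\zeta_*$ with $d[1+\Lambda(\zeta_*)]\le d+\sqrt d\le c_0$. ∎
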